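\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ind}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Global Testing of Gaussian Means by Combining\\ Arbitrarily Correlated Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a global test that combines any number of jointly Gaussian statistics, uses no information about their correlations, and controls the Type-I error in finite samples at every level. The test averages the statistics on the scale $H(z)=\int_0^z ds/\phi(s)$, transforms back, and refers the result to the standard normal distribution. Like the Cauchy combination test, it is driven by the most extreme inputs and pays no multiplicity penalty when the inputs coincide. No heavier-tailed symmetric scale is valid. A Student version holds for every unknown covariance matrix, even when the dimension exceeds the sample size, and can also incorporate conditional evidence when it does not. The same argument determines the worst-case size of the Cauchy and harmonic mean tests over all Gaussian correlations. With $m$ inputs, nominal level $\alpha$ and $L=\log(m/\alpha)$, this size is $(1+o(1))\,\alpha L/\log\{1/(\alpha L)\}$ as $\alpha$ and $\alpha L$ tend to zero. These two tests are therefore asymptotically valid under arbitrary correlation if and only if $\log m=o\{\log(1/\alpha)\}$. The proofs rest on the Gaussian and spherical isoperimetric inequalities.
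\end{abstract}

\section{Introduction}\label{sec:intro}

Evidence against a global null hypothesis usually comes from many dependent test statistics. They may concern neighboring genetic variants, related endpoints, or several analyses of one dataset. Their correlations are often unknown, and even known correlations make exact calibration expensive at small significance levels. There is thus a long-standing need for combination rules whose validity does not depend on the correlations.

We study this problem in the Gaussian model
\begin{equation}\label{eq:model}
\bs X\sim N_d(\bs\mu,\bs\Sigma),
\end{equation}
with global null $H_0:\bs\mu=\bs0$. Our starting point is the evidence-adaptive (EA) test of \citet{GDS2026}, which attaches a marginal and a conditional statistic to each coordinate. They prove that the two can be merged by the rule of \citet{Simes1986}, with known or estimated covariance. Across coordinates they apply a Bonferroni correction, so evidence from different coordinates does not accumulate. We ask whether all of the statistics can be pooled at once with a finite-sample guarantee.

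Several guarantees of this kind are known. \citet{Sidak1967} covers the smallest two-sided $p$-value, at the price of a multiplicity correction even when the statistics coincide. The average of $m$ standard normal statistics needs no correction. Neither does their root mean square at conventional levels \citep{SB2003}. These averages, however, respond to a single signal only if its size is of order at least $\sqrt m$. The Simes test is valid under positive dependence conditions \citep{Sarkar1998}. For arbitrarily correlated two-sided Gaussian tests, its size is at most $e\alpha$ \citep{Wei2026}, and at most $\alpha$ when $\alpha$ is small enough in terms of $m$ \citep{Zhang2026}. Under completely arbitrary dependence, the arithmetic, geometric and harmonic means of $p$-values require correction factors that are asymptotically $2$, $e$ and $\log m$ \citep{VW2020}.

Applications have increasingly turned to heavy-tailed averages, chiefly the Cauchy combination test \citep{LiuXie2020,ACAT2019} and the harmonic mean $p$-value \citep{Wilson2019}. These are sensitive to a few strong signals and return the common value when all inputs agree. Their justification is asymptotic. \citet{LiuXie2020} show that the size is $(1+o(1))\alpha$ as $\alpha\to0$ for a fixed correlation matrix. They also allow $m$ to grow, under conditions that include bounded eigenvalues. Extensions appear in \citet{Long2023}, \citet{Gui2025} and \citet{LMP2025}. On the other hand, positive correlation can distort the size at a fixed level when $m$ is large \citep{Goeman2019,Ota2026}. To our knowledge, the largest possible distortion under Gaussian dependence has not been determined, and no heavy-tailed average has been shown to be valid without correction.

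This work settles both matters. First, we identify a heavy-tailed average that is valid for every number of statistics, every correlation matrix and every level (Theorem~\ref{thm:known}). It scores a small $p$-value by about $1/\{p\log(1/p)\}$ in place of $1/p$, and this is the heaviest scale possible (Proposition~\ref{prop:optimal}). Second, we prove the same guarantee for Student statistics with an unknown covariance matrix (Theorem~\ref{thm:unknown}). Third, we find the worst-case size of the Cauchy and harmonic mean tests, including its leading constant (Theorem~\ref{thm:sharp}). For example, if $m=\alpha^{-c}$, it is $(1+c+o(1))\alpha$.

The main tool is a level-set argument from the theory of elliptic equations, due to \citet{Mazya1969} and \citet{Talenti1976} and developed for Gaussian measure by \citet{Betta2002}. Our observation is that the quantity controlling this argument is subadditive over test statistics, whatever their correlations.

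Section~\ref{sec:methods} describes the settings and the test. Sections~\ref{sec:known} and~\ref{sec:unknown} treat known and unknown covariance. Section~\ref{sec:cauchy} analyzes the Cauchy, harmonic mean and power mean tests, and Section~\ref{sec:discussion} discusses consequences and limitations. All proofs are in Appendix~\ref{app:proofs}.

\section{Methodology}\label{sec:methods}

Throughout, $\phi$ is the standard normal density and $\bar\Phi$ is its survival function. The two settings and the statistics below are those of \citet{GDS2026}.

\subsection{Known and Unknown Covariance Settings}

\paragraph{Setting K: Known covariance matrix.}
We observe $\bs X$ from~\eqref{eq:model}, and the positive definite matrix $\bs\Sigma$ is known. With $\bs\Omega=(\omega_{ij})=\bs\Sigma^{-1}$, the marginal and the conditional, or precision-adjusted, statistics are
\[
Z_{\mathrm M,i}=X_i/\sqrt{\Sigma_{ii}},\qquad
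Z_{\mathrm{PA},i}=(\bs\Omega\bs X)_i/\sqrt{\omega_{ii}}.
\]
Under $H_0$, these $2d$ statistics are jointly Gaussian with standard normal margins.

\paragraph{Setting W: Unknown covariance matrix.}
Now $\bs\Sigma$ is unknown, and we also observe an independent Wishart matrix $\bs A\sim W_d(n,\bs\Sigma)$. The marginal statistics are $T_{\mathrm M,i}=\sqrt n\,X_i/\sqrt{A_{ii}}$. When $\nu=n-d+1$ is positive, the precision-adjusted statistics are
\[
T_{\mathrm{PA},i}=\frac{X_i-\widehat{\bs\beta}_i^\top\bs X_{-i}}{\sqrt{(D_i/\nu)(1+h_i)}},
\]
where $\widehat{\bs\beta}_i=\bs A_{-i,-i}^{-1}\bs A_{-i,i}$, $D_i=1/(\bs A^{-1})_{ii}$ and $h_i=\bs X_{-i}^\top\bs A_{-i,-i}^{-1}\bs X_{-i}$. The null distributions are $t_n$ and $t_\nu$, respectively.

\subsection{The Isoperimetric Combination}

Call $(Z_1,\ldots,Z_m)$ a \emph{Gaussian null vector} if it is jointly Gaussian with $N(0,1)$ margins. Its correlation matrix is arbitrary and may be singular. Define
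\begin{equation}\label{eq:H}
H(z)=\int_0^z\frac{ds}{\phi(s)}=\pi\operatorname{erfi}(z/\sqrt2),
\end{equation}
an odd increasing bijection of $\mathbb R$. For fixed real weights with $\sum_i|w_i|\le1$, let
\begin{equation}\label{eq:iso}
Z_\iso=H^{-1}\Big\{\sum_{i=1}^m w_iH(Z_i)\Big\},\qquad
P_\iso=2\bar\Phi(|Z_\iso|).
\end{equation}
The \emph{isoperimetric combination test} rejects when $P_\iso\le\alpha$. The default weights are $w_i=1/m$, for which $Z_\iso=z$ whenever all inputs equal $z$. In Setting K, the inputs may be all $2d$ statistics above, or any other standardized linear functions of $\bs X$.

On the scale of one-sided $p$-values, the score is $\eta(p)=H\{\bar\Phi^{-1}(p)\}$. Since $H(z)\sim1/\{z\phi(z)\}$ and $\bar\Phi(z)\sim\phi(z)/z$ as $z\to\infty$,
\begin{equation}\label{eq:eta}
\eta(p)\sim\frac1{2p\log(1/p)}\quad(p\to0),\qquad
\eta^{-1}(y)\sim\frac1{2y\log y}\quad(y\to\infty).
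\end{equation}
Thus the score differs from the Cauchy score $\cot(\pi p)$ by a logarithmic factor in the tail.

\section{Known Covariance Structure}\label{sec:known}

In this section the covariance matrix is needed only to form the inputs. For marginal statistics, it is enough to know the variances.

\subsection{Finite-Sample Validity under Arbitrary Correlation}

\begin{theorem}[Validity for Gaussian statistics]\label{thm:known}
For every $m\ge1$, every Gaussian null vector, and all weights with $\sum_i|w_i|\le1$,
\[
\Pr(Z_\iso\ge z)\le\bar\Phi(z),\qquad z>0.
\]
Consequently, $\Pr(P_\iso\le\alpha)\le\alpha$ for all $0<\alpha<1$.
\end{theorem}

The theorem follows from a tail bound for general additive statistics, which is our main technical result. Let $\mathcal F$ be the class of Lipschitz functions $f:\mathbb R\to\mathbb R$ for which $f'\phi$ has a compactly supported version of bounded variation. Write $\kappa(f)$ for one half of the total variation of that version.

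\begin{proposition}[Tail bound for additive statistics]\label{prop:tail}
Let $S=\sum_{i=1}^mf_i(Z_i)$, where $(Z_1,\ldots,Z_m)$ is a Gaussian null vector and $f_i\in\mathcal F$. Suppose that $\sum_i\kappa(f_i)\le\kappa$ for some $\kappa>0$, and that $\Pr(S>a)\le1/2$. Then
\[
\Pr(S\ge b)\le\eta^{-1}\Big(\frac{b-a}{\kappa}\Big),\qquad b>a.
\]
\end{proposition}

Both results are proved in Appendix~\ref{app:gaussian}. The proposition explains the choice~\eqref{eq:H}. Because $H'\phi=1$, every truncation of $H$ has $\kappa=1$, however far into the tails it extends.

\subsection{Attainment of the Bound and Optimality}

Theorem~\ref{thm:known} is an equality for identical inputs with equal weights. It is also an asymptotic equality at every positive equicorrelation. Consider
\begin{equation}\label{eq:equi}
Z_i=\theta+\sqrt\rho\,F+\sqrt{1-\rho}\,\xi_i,\qquad 0<\rho\le1,
\end{equation}
where $F,\xi_1,\xi_2,\ldots$ are independent standard normal variables.

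\begin{proposition}[Optimality]\label{prop:optimal}
\leavevmode
\begin{enumerate}
\item[(a)] In model~\eqref{eq:equi} with equal weights, $Z_\iso\to F+\theta/\sqrt\rho$ almost surely as $m\to\infty$.
\item[(b)] Let $f$ be odd, strictly increasing and twice continuously differentiable, with $|f(z)|\le Ce^{Cz^2}$ for some $C$. Suppose that
$\Pr\{m^{-1}\sum_if(Z_i)>f(z)\}\le\bar\Phi(z)$
for all $z>0$, all $m$ and all Gaussian null vectors. Then $f\circ H^{-1}$ is concave on $[0,\infty)$. In particular, for all $z_1,\ldots,z_m\ge0$,
\[
f^{-1}\Big\{\frac1m\sum_if(z_i)\Big\}\le H^{-1}\Big\{\frac1m\sum_iH(z_i)\Big\}.
\]
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:optimal}. When $\rho$ is known, the most powerful test against $\theta>0$ uses the standardized average of the $Z_i$, which has the same limit $F+\theta/\sqrt\rho$. By (a), the one-sided test based on $Z_\iso$ attains this limiting power for every $\rho>0$, without estimating $\rho$. By (b), every valid symmetric scale satisfies $f(z)=O\{H(z)\}$ as $z\to\infty$.

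\section{Unknown Covariance}\label{sec:unknown}

In Setting W the statistics have different, dependent denominators, so their joint law is neither Gaussian nor multivariate $t$. They are nevertheless functions of one uniform point on a sphere, and the construction carries over with a new scale. For $k\ge2$, define
\begin{equation}\label{eq:Hk}
H_k(t)=\frac{(k-1)\,\mathrm B(1/2,k/2)}{\sqrt k}\int_0^t\Big(1+\frac{s^2}k\Big)^{(k-3)/2}ds.
\end{equation}
This is an odd increasing bijection of $\mathbb R$, and $H_k(t)\to H(t)$ as $k\to\infty$. For fixed weights with $\sum_i(|w_i|+|v_i|)\le1$, put
\[
T_\iso=H_n^{-1}\Big\{\sum_{i=1}^dw_iH_n(T_{\mathrm M,i})+\sum_{i=1}^dv_iH_\nu(T_{\mathrm{PA},i})\Big\}.
\]
The second sum is included only when $\nu\ge2$, that is, when $n>d$.

\begin{theorem}[Validity with unknown covariance]\label{thm:unknown}
In Setting W, let $n\ge2$, $d\ge1$ and $\bs\mu=\bs0$. For every positive definite $\bs\Sigma$,
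\[
\Pr(T_\iso\ge t)\le\Pr(t_n\ge t),\qquad
\Pr(|T_\iso|\ge t)\le\Pr(|t_n|\ge t),\qquad t>0.
\]
Both inequalities also hold conditionally on $\bs A+\bs X\bs X^\top$.
\end{theorem}

Appendix~\ref{app:student} contains the proof. All marginal and conditional evidence can thus be pooled into one statistic and referred to an ordinary $t$ table. For marginal statistics alone, $d$ may be arbitrarily large relative to $n$. The case $n=3$ is particularly simple because $H_3$ is linear: with four observations, the plain average of the coordinatewise one-sample $t$ statistics has null tails no heavier than those of $t_3$.

\section{The Cauchy and Harmonic Mean Tests}\label{sec:cauchy}

We now consider the two-sided $p$-values $P_i=2\bar\Phi(|Z_i|)$ of a Gaussian null vector. For positive weights summing to one, the harmonic mean and Cauchy combinations are
\[
P_{\mathrm{HM}}=\Big(\sum_i\frac{w_i}{P_i}\Big)^{-1},\qquad
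P_{\mathrm{CC}}=\frac12-\frac1\pi\arctan\Big\{\sum_iw_i\cot(\pi P_i)\Big\}.
\]
Each test rejects when its combined value is at most $\alpha$. Since $\pi\cot(\pi p)\le1/p$ on $(0,1)$,
\begin{equation}\label{eq:inclusion}
\{P_{\mathrm{CC}}\le\alpha\}\subseteq\{P_{\mathrm{HM}}\le\tan(\pi\alpha)/\pi\},\qquad 0<\alpha<1/2.
\end{equation}

\subsection{A Finite-Sample Bound}

\begin{theorem}[Finite-sample size bound]\label{thm:finite}
Let $0<\alpha<1$ and $\ell=\log(2/\alpha)+\sum_iw_i\log(1/w_i)$. If $\alpha(2\ell+1)<1$, then for every Gaussian null vector,
\[
\Pr(P_{\mathrm{HM}}\le\alpha)\le\eta^{-1}\Big(\frac{1/\alpha-2\ell-1}{2\ell}\Big).
\]
\end{theorem}

By~\eqref{eq:inclusion}, this calibrates the Cauchy test as well. For $m=1000$, equal weights and $\alpha=10^{-6}$, the bound is about $2\times10^{-6}$.

\subsection{The Sharp Worst-Case Size}

Take equal weights and fix either of the two tests. Let $s(m,\alpha)$ be the supremum of its rejection probability over all Gaussian null vectors of length $m$.

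\begin{theorem}[Worst-case size]\label{thm:sharp}
Let $\alpha\to0$, let $m\ge1$ depend arbitrarily on $\alpha$, and put $L=\log(m/\alpha)$.
\begin{enumerate}
\item[(a)] If $\alpha L\to0$, then
\[
s(m,\alpha)=(1+o(1))\,\frac{\alpha L}{\log\{1/(\alpha L)\}}.
\]
The same asymptotic formula holds for the supremum over equicorrelated vectors.
\item[(b)] We have $s(m,\alpha)/\alpha\to1$ if and only if $\log m=o\{\log(1/\alpha)\}$.
\end{enumerate}
\end{theorem}

A small nominal level therefore does not by itself protect these tests. If $m$ is of order $1/\alpha$, the worst-case size is asymptotically $2\alpha$.

\subsection{Power Means}

The harmonic mean marks the exact point at which the number of inputs begins to matter. Let $M_r=(\sum_iw_iP_i^r)^{1/r}$, with $M_0$ the weighted geometric mean.

\begin{theorem}[Power means]\label{thm:power}
For each fixed $r>-1$, we have $\sup\Pr(M_r\le\alpha)=(1+o(1))\alpha$ as $\alpha\to0$. The supremum is over all $m$, all weights and all Gaussian null vectors.
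\end{theorem}

Under arbitrary dependence, these means need the correction factor $(r+1)^{1/r}$ for large $m$ \citep{VW2020}. Under Gaussian dependence, that factor can be replaced by $1+o(1)$. The three theorems of this section are proved in Appendices~\ref{app:upper} and~\ref{app:sharp}.

\section{Concluding Remarks}\label{sec:discussion}

Correlated Gaussian or Student statistics can be averaged on a heavy-tailed scale and referred to the null distribution of a single statistic. The Cauchy scale exceeds the heaviest valid scale by a logarithmic factor, and Theorem~\ref{thm:sharp} gives the resulting loss of error control.

Two consequences are immediate. Theorems~\ref{thm:known} and~\ref{thm:unknown} apply to every subset of the marginal statistics, so closed testing controls the familywise error rate strongly for the hypotheses $\mu_i=0$ in both settings. Also, suppose that $\widehat\theta_i\sim N(\theta,\sigma_i^2)$ are jointly Gaussian estimates with known variances and unknown correlations. Inverting the test with inputs $(\widehat\theta_i-\theta)/\sigma_i$ and positive weights gives a nonempty confidence interval with coverage at least $1-\alpha$.

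The new test does not dominate the Bonferroni or EA test. By~\eqref{eq:eta}, an isolated $p$-value must be smaller than the Bonferroni cutoff by a factor of about $\log(m/\alpha)/\log(1/\alpha)$ to cause rejection. Large inputs with opposite signs can also cancel in~\eqref{eq:iso}, which does not happen with the calibrated harmonic mean of Theorem~\ref{thm:finite}. Finally, our results do not decide whether the Simes test has size at most $\alpha$ for all two-sided Gaussian tests.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{A Level-Set Inequality}\label{app:level}

We work on either $\mathbb R^N$ with standard Gaussian measure or the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$ with uniform probability measure. Let
\[
q_k(\psi)=\frac{\cos^{k-1}\psi}{\mathrm B(1/2,k/2)},\qquad|\psi|<\pi/2,
\]
be the density of the latitude of a uniform point on $\mathbb S^k$. If $\psi$ has this density, then $\sqrt k\tan\psi\sim t_k$. Define $I$ on $(0,1)$ by
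\[
I\{\bar\Phi(z)\}=\phi(z)\quad\text{on }\mathbb R^N,\qquad
I\Big(\int_\psi^{\pi/2}q_n\Big)=q_n(\psi)\quad\text{on }\mathbb S^n.
\]
The isoperimetric inequality states that a set of probability $p$ has perimeter at least $I(p)$, with perimeter taken relative to the probability measure. It is due to L\'evy and Schmidt on the sphere, and to \citet{ST1974} and \citet{Borell1975} in the Gaussian case; see \citet[Chapter~2]{Ledoux2001}. By the coarea formula, every function $S$ in the Sobolev space $W^{1,2}$ therefore satisfies
\begin{equation}\label{eq:coarea}
E\big[\|\nabla S\|\,\ind\{s<S<t\}\big]\ge\int_s^tI\{\Pr(S>u)\}\,du,\qquad s<t,
\end{equation}
where $I(0)=I(1)=0$. The next lemma is the argument of Maz'ya and Talenti in the form that we need.

\begin{lemma}\label{lem:level}
Suppose that $S\in W^{1,2}$, $\kappa>0$, and
\begin{equation}\label{eq:energy}
E\big[\|\nabla S\|^2\,\ind\{s<S<t\}\big]\le\kappa(t-s)\qquad\text{for all }s<t.
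\end{equation}
If $\Pr(S>a)\le1/2$, $b>a$ and $p=\Pr(S\ge b)>0$, then $b-a\le\kappa\int_p^{1/2}I(u)^{-2}du$.
\end{lemma}

\begin{proof}
Let $G(s)=\Pr(S>s)$, so that $p\le G(s)\le1/2$ on $[a,b)$. For $a\le s<t<b$, inequalities~\eqref{eq:coarea} and~\eqref{eq:energy} and the Cauchy--Schwarz inequality give
\[
\Big[\int_s^tI\{G(u)\}\,du\Big]^2\le\kappa(t-s)\{G(s)-G(t)\}.
\]
Divide by $(t-s)^2$ and let $t\downarrow s$. At every point where $G$ is differentiable, and hence almost everywhere, $I\{G(s)\}^2\le-\kappa G'(s)$.

The function $J(s)=\int_{G(s)}^{1/2}I(u)^{-2}du$ is thus nonnegative and nondecreasing on $[a,b)$, with $J'\ge1/\kappa$ almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative. Hence
\[
\frac{t-a}\kappa\le J(t)\le\int_p^{1/2}I(u)^{-2}du,\qquad a<t<b.
\]
Letting $t\uparrow b$ completes the proof.
\end{proof}

A change of variables evaluates the integral. In the Gaussian case, with $p=\bar\Phi(z)$,
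\begin{equation}\label{eq:int-gauss}
\int_p^{1/2}\frac{du}{I(u)^2}=\int_0^z\frac{ds}{\phi(s)}=\eta(p).
\end{equation}
For the sphere, substituting $s=\sqrt k\tan\psi$ in~\eqref{eq:Hk} gives
\begin{equation}\label{eq:latitude}
H_k(\sqrt k\tan\psi)=(k-1)\int_0^\psi\frac{du}{q_k(u)}.
\end{equation}
On $\mathbb S^n$, with $p=\Pr(t_n\ge t)$, it follows that
\begin{equation}\label{eq:int-sphere}
\int_p^{1/2}\frac{du}{I(u)^2}=\frac{H_n(t)}{n-1}.
\end{equation}

\subsection{Validity for Gaussian Statistics}\label{app:gaussian}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Write $Z_i=\bs u_i^\top\bs G$, where $\bs G\sim N_m(\bs0,\bs I)$ and each $\bs u_i$ is a unit vector. Then $S$ is a Lipschitz function of $\bs G$, and $\nabla S=\sum_if_i'(Z_i)\bs u_i$ almost everywhere.

Fix $s<t$ and put $g=\min\{(S-s)_+,\,t-s\}$. This function is Lipschitz, takes values in $[0,t-s]$, and has gradient $\ind\{s<S<t\}\nabla S$ almost everywhere. Therefore,
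\begin{equation}\label{eq:split}
E\big[\|\nabla S\|^2\ind\{s<S<t\}\big]
=E\langle\nabla S,\nabla g\rangle
=\sum_{i=1}^mE\big[f_i'(Z_i)\,\bs u_i^\top\nabla g\big].
\end{equation}
For the $i$th term, decompose $\bs G=Z_i\bs u_i+\bs W$, with $\bs W$ independent of $Z_i$. Condition on $\bs W$ and let $g_i(z)=g(z\bs u_i+\bs W)$. Since $f_i'\phi$ has compact support, integration by parts shows that the conditional expectation equals
\[
\int f_i'(z)\phi(z)\,g_i'(z)\,dz
=-\int\Big\{g_i(z)-\frac{t-s}2\Big\}\,d(f_i'\phi)(z).
\]
The expression in braces is at most $(t-s)/2$ in absolute value, so the integral is at most $\kappa(f_i)(t-s)$. Summing over $i$ proves~\eqref{eq:energy}. Lemma~\ref{lem:level} and~\eqref{eq:int-gauss} now give $\eta\{\Pr(S\ge b)\}\ge(b-a)/\kappa$ whenever the probability is positive. The claim follows because $\eta$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
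For $M>0$, let $f_i(z)=w_iH\{\max(-M,\min(z,M))\}$ and $S_M=\sum_if_i(Z_i)$. Then $f_i'\phi=w_i\ind_{(-M,M)}$, so $\kappa(f_i)=|w_i|$. Each $f_i$ is odd, so $S_M$ has a symmetric distribution and $\Pr(S_M>0)\le1/2$. Proposition~\ref{prop:tail}, with $a=0$ and $\kappa=1$, gives
\[
\Pr\{S_M\ge H(z)\}\le\eta^{-1}\{H(z)\}=\bar\Phi(z),\qquad z>0.
\]
We have $S_M=H(Z_\iso)$ on the event $\max_i|Z_i|\le M$, whose probability tends to one as $M\to\infty$. This proves the first assertion. The second follows from the symmetry of $Z_\iso$.
\end{proof}

\subsection{Optimality}\label{app:optimal}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Put $\sigma=\sqrt{1-\rho}$ and let $\xi\sim N(0,1)$.

\emph{Part (a).} As $\sigma<1$, the expectation $EH(\sqrt\rho\,x+\sigma\xi)$ is finite. It vanishes at $x=0$, and its derivative in $x$ is
\[
\sqrt{2\pi\rho}\;Ee^{(\sqrt\rho\,x+\sigma\xi)^2/2}
=\sqrt{\frac{2\pi\rho}{1-\sigma^2}}\exp\Big\{\frac{\rho x^2}{2(1-\sigma^2)}\Big\}
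=\frac1{\phi(x)}.
\]
It therefore equals $H(x)$. Apply the strong law of large numbers conditionally on $F$, with $x=F+\theta/\sqrt\rho$.

\emph{Part (b).} For $\rho$ close to one, $f_\rho(x)=Ef(\sqrt\rho\,x+\sigma\xi)$ is finite, continuous and increasing. In model~\eqref{eq:equi} with $\theta=0$, the strong law and Fatou's lemma give $\Pr\{f_\rho(F)>f(z)\}\le\bar\Phi(z)$ for $z>0$. If $f_\rho(z)>f(z)$, this event would contain $\{F\ge z'\}$ for some $z'<z$, which is impossible. Hence $f_\rho(z)\le f(z)$.

Taylor's theorem and the growth bound on $f$ give, as $\rho\uparrow1$,
\[
f_\rho(z)-f(z)=\tfrac12(1-\rho)\{f''(z)-zf'(z)\}+o(1-\rho).
\]
Thus $(f'\phi)'=(f''-zf')\phi\le0$ on $(0,\infty)$. The derivative of $f\circ H^{-1}$ at $H(z)$ is $f'(z)\phi(z)$, which proves concavity. The last assertion is Jensen's inequality.
\end{proof}

\subsection{Validity with Unknown Covariance}\label{app:student}

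\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
\emph{Spherical representation.}
This step is a joint, signed version of the conditional representation in \citet{GDS2026}. Let $\bs Y$ be an $(n+1)\times d$ matrix with independent $N_d(\bs0,\bs\Sigma)$ rows and with columns $\bs y_1,\ldots,\bs y_d$. Let $\bs U$ be uniform on $\mathbb S^n$ and independent of $\bs Y$. By rotation invariance, we may take
\[
\bs X=\bs Y^\top\bs U,\qquad \bs A=\bs Y^\top(\bs I-\bs U\bs U^\top)\bs Y.
\]
Since $\bs A+\bs X\bs X^\top=\bs Y^\top\bs Y$, it suffices to prove the bounds conditionally on $\bs Y$.

Let $V\subseteq\mathbb R^{n+1}$ be a subspace of dimension $k+1$, with orthogonal projection $\Pi_V$, and let $\bs b\in V$ be a unit vector. Define the latitude $\psi$ of $\bs U$ relative to $(V,\bs b)$ by
\[
\sin\psi=\bs b^\top\bs U/R,\qquad R=\|\Pi_V\bs U\|.
\]
We claim that each input has the form $\sqrt k\tan\psi$, with $(V,\bs b)$ depending only on $\bs Y$.

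For a marginal statistic, $\bs y_i=X_i\bs U+\bs e$ with $\bs e\perp\bs U$ and $\|\bs e\|^2=A_{ii}$. The claim therefore holds with $k=n$, $V=\mathbb R^{n+1}$ and $\bs b=\bs y_i/\|\bs y_i\|$.

For a precision-adjusted statistic, let $V$ be the orthogonal complement of the columns $\bs y_j$, $j\ne i$. It has dimension $\nu+1$ almost surely. Let $\bs b=\Pi_V\bs y_i/\|\Pi_V\bs y_i\|$. Regress $\bs y_i$ on these columns and on $\bs U$. The coefficients are $\widehat{\bs\beta}_i$ and $c=X_i-\widehat{\bs\beta}_i^\top\bs X_{-i}$, and the residual $\bs e$ has squared norm $D_i$. Thus $\Pi_V\bs y_i=c\,\Pi_V\bs U+\bs e$ with $\bs e\perp\Pi_V\bs U$. Moreover,
\[
R^2=1-\bs X_{-i}^\top(\bs A_{-i,-i}+\bs X_{-i}\bs X_{-i}^\top)^{-1}\bs X_{-i}=\frac1{1+h_i}.
\]
Hence $\tan\psi=cR/\sqrt{D_i}=T_{\mathrm{PA},i}/\sqrt\nu$, which is the claim with $k=\nu$.

\medskip\noindent\emph{The contribution of one statistic.}
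Fix $(V,\bs b)$ with $2\le k\le n$, and write
\[
\bs U=R(\bs b\sin\psi+\bs\omega\cos\psi)+\bs U',
\]
where $\bs\omega$ is a unit vector in $V\cap\bs b^\perp$ and $\bs U'\in V^\perp$. The angle $\psi$ has density $q_k$ and is independent of $(R,\bs\omega,\bs U')$. If $k<n$, then $R^2\sim\operatorname{Beta}\{(k+1)/2,(n-k)/2\}$, while $R=1$ if $k=n$. In both cases,
\begin{equation}\label{eq:radius}
ER^{-2}=(n-1)/(k-1).
\end{equation}

For $0<M<\pi/2$, let $f(\psi)$ be $H_k(\sqrt k\tan\psi)$ with $\psi$ truncated to $[-M,M]$. By~\eqref{eq:latitude}, $f'q_k=(k-1)\ind_{(-M,M)}$. As a function of $\bs U$, $f$ is bounded. It is locally Lipschitz away from $\{R=0\}$, a set that is empty or has codimension $k+1\ge3$. Its gradient is $O(1/R)$, so $f\in W^{1,2}$ by~\eqref{eq:radius}.

The tangent vector $\partial\bs U/\partial\psi$ has length $R$ and is orthogonal to the level sets of $\psi$. Hence $\langle\nabla f,\nabla g\rangle=R^{-2}f'(\psi)\,\partial g/\partial\psi$ for every $g\in W^{1,2}$. Such a function has a version that is absolutely continuous along almost every curve on which only $\psi\in[-M,M]$ varies. If $0\le g\le\delta$, integrating over $\psi$ first gives
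\begin{equation}\label{eq:one-flux}
E\langle\nabla f,\nabla g\rangle
=(k-1)E\big[R^{-2}\big(g|_{\psi=M}-g|_{\psi=-M}\big)\big]\le(n-1)\delta.
\end{equation}
The same bound holds for $-f$. It does not depend on $k$.

\medskip\noindent\emph{Summation.}
Let $S_M$ be the weighted sum defining $H_n(T_\iso)$, with every latitude truncated to $[-M,M]$. Use $g=\min\{(S_M-s)_+,\,t-s\}$ as in~\eqref{eq:split}. Summing~\eqref{eq:one-flux} over the inputs shows that $S_M$ satisfies~\eqref{eq:energy} with $\kappa=n-1$. Also, $S_M$ is odd in $\bs U$, so $\Pr(S_M>0\mid\bs Y)\le1/2$. Lemma~\ref{lem:level} and~\eqref{eq:int-sphere} yield
\[
\Pr\{S_M\ge H_n(t)\mid\bs Y\}\le\Pr(t_n\ge t),\qquad t>0.
\]
As $M\uparrow\pi/2$, we have $S_M=H_n(T_\iso)$ with conditional probability tending to one. This proves the one-sided bound, and symmetry gives the two-sided bound.
\end{proof}

\subsection{Upper Bounds for Means of Two-Sided \texorpdfstring{$p$}{p}-Values}\label{app:upper}

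Write $P(z)=2\bar\Phi(|z|)$. For $\xi\sim N(0,1)$, let $\lambda(z)=\phi(z)/\bar\Phi(z)=E(\xi\mid\xi>z)$. This function is increasing, with $\lambda'=\lambda(\lambda-z)$ and $\lambda(z)-z\to0$ as $z\to\infty$. For $\lambda=\lambda(z)$, Jensen's inequality gives $e^{\lambda^2}\le E(e^{\lambda\xi}\mid\xi>z)\le e^{\lambda^2/2}/\bar\Phi(z)$. Thus
\begin{equation}\label{eq:hazard}
\lambda(z)^2\le2\log\{2/P(z)\},\qquad z\ge0.
\end{equation}
For $0<\gamma\le1$ and $z\ne0$, differentiation gives
\begin{equation}\label{eq:derivative}
\phi(z)\frac{d}{dz}P(z)^{-\gamma}=\frac\gamma2\operatorname{sgn}(z)\,P(z)^{1-\gamma}\lambda(|z|)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $f_i(z)=\min\{w_i/P(z),1/\alpha\}$ and $S=\sum_if_i(Z_i)$. Then $P_{\mathrm{HM}}\le\alpha$ if and only if $S\ge1/\alpha$. Define $z_i>0$ by $P(z_i)=w_i\alpha$. By~\eqref{eq:derivative} with $\gamma=1$, the function $f_i'\phi$ increases from $-w_i\lambda(z_i)^2/2$ to $w_i\lambda(z_i)^2/2$ on $(-z_i,z_i)$, and it vanishes outside this interval. Hence $\kappa(f_i)=w_i\lambda(z_i)^2$, and~\eqref{eq:hazard} gives $\sum_i\kappa(f_i)\le2\ell$.

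Each $P_i$ is uniform, so
\[
ES=\sum_iw_i\Big(1+\log\frac1{w_i\alpha}\Big)=\ell+1-\log2\le\ell+\tfrac12.
\]
By Markov's inequality, $\Pr(S>2\ell+1)\le1/2$. Apply Proposition~\ref{prop:tail} with $a=2\ell+1$, $b=1/\alpha$ and $\kappa=2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The case $m=1$ gives the lower bound. For the upper bound, fix $\gamma\in(0,1)$ with $-\gamma<r$, so that $M_{-\gamma}\le M_r$. Put
\[
\tau=(1-\gamma)^{-1/\gamma}\alpha,\qquad b=\gamma\alpha^{-\gamma},\qquad
f_i(z)=\min\big[w_i\{P(z)^{-\gamma}-\tau^{-\gamma}\}_+,\ b\big].
\]
Since $\alpha^{-\gamma}-\tau^{-\gamma}=b$, the event $M_{-\gamma}\le\alpha$ implies $S=\sum_if_i(Z_i)\ge b$. Also, $ES\le1/(1-\gamma)$, so we may take $a=2/(1-\gamma)$.

The logarithmic derivative of $P^{1-\gamma}\lambda^2$ is $-(1-\gamma)\lambda+2(\lambda-z)$, which is negative for large $z$. For small $\alpha$, the function $|f_i'|\phi$ therefore jumps up where $P(z)=\tau$ and then decreases to zero as $|z|$ grows. By~\eqref{eq:hazard} and~\eqref{eq:derivative},
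\[
\sum_i\kappa(f_i)\le\kappa:=2\gamma\tau^{1-\gamma}\log(2/\tau).
\]
With $K_\gamma=(1-\gamma)^{-(1-\gamma)/\gamma}$, we have $(b-a)/\kappa\sim1/\{2K_\gamma\alpha\log(1/\alpha)\}$. Proposition~\ref{prop:tail} and~\eqref{eq:eta} give $\Pr(M_r\le\alpha)\le(K_\gamma+o(1))\alpha$, where the error term depends only on $\alpha$ and $\gamma$. Finally, $K_\gamma\to1$ as $\gamma\uparrow1$.
\end{proof}

\subsection{The Sharp Worst-Case Size}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume first that $\alpha L\to0$, and put $B=\log\{1/(\alpha L)\}\to\infty$.

\medskip\noindent\emph{Upper bound.}
For equal weights, $\ell=L+\log2$. The argument of $\eta^{-1}$ in Theorem~\ref{thm:finite} is then $(1+o(1))/(2\alpha L)$. By~\eqref{eq:eta}, the size of the harmonic mean test is at most $(1+o(1))\alpha L/B$. Since $\tan(\pi\alpha)/\pi\sim\alpha$, inclusion~\eqref{eq:inclusion} gives the same bound for the Cauchy test.

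\medskip\noindent\emph{Choice of correlation.}
Fix $\varepsilon\in(0,1)$ and let $\rho=(1+\varepsilon)B/L$. It suffices to find an equicorrelated vector whose rejection probability is at least $1-o(1)$ times
\begin{equation}\label{eq:target}
\frac{(1-\varepsilon)\alpha}\rho=\frac{1-\varepsilon}{1+\varepsilon}\,\frac{\alpha L}B.
\end{equation}
If $\rho>1-\varepsilon$, identical inputs suffice, because both tests then have size $\alpha$.

Otherwise, use model~\eqref{eq:equi} with $\theta=0$, and write $\sigma=\sqrt{1-\rho}\ge\sqrt\varepsilon$. Choose $x$ so that $2\bar\Phi(x)$ equals~\eqref{eq:target}. Since $\alpha L=e^{-B}$, we have $x^2\sim2B$. By symmetry, it remains to show that each test rejects with probability tending to one, conditionally on $F\ge x$.

\medskip\noindent\emph{The harmonic mean test.}
Let $z_0=x/\sqrt\rho$, so that $z_0^2/2\sim L/(1+\varepsilon)$. Fix $\delta>0$ with $(1+\delta)^2<1+\varepsilon$, and define
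\[
Z_i'=\sqrt\rho\,x+\sigma\xi_i,\qquad
V_i=\frac{Z_i'}{2\phi(Z_i')}\,\ind\{|Z_i'-z_0|\le\delta z_0\}.
\]
The $V_i$ are nonnegative, independent and identically distributed, and independent of $F$. On $\{F\ge x\}$ we have $Z_i\ge Z_i'$. The bound $\bar\Phi(z)\le\phi(z)/z$ for $z>0$ then gives $1/P_i\ge V_i$.

Symmetry of the bivariate normal density yields
\[
\phi(x)\,\phi\Big(\frac{z-\sqrt\rho\,x}\sigma\Big)=\phi(z)\,\phi\Big(\frac{x-\sqrt\rho\,z}\sigma\Big).
\]
Consequently,
\[
EV_1=\frac1{2\sigma\phi(x)}\int_{|z-z_0|\le\delta z_0}z\,\phi\Big(\frac{x-\sqrt\rho\,z}\sigma\Big)dz
=\frac{x\Pr(|\xi_1|\le\delta x/\sigma)}{2\rho\,\phi(x)}
\sim\frac1{2\rho\,\bar\Phi(x)}=\frac1{(1-\varepsilon)\alpha}.
\]
Let $V_{\max}$ be the largest possible value of $V_1$. Its logarithm is $\{(1+\delta)^2/(1+\varepsilon)+o(1)\}L$, so $V_{\max}=o(e^L)=o(m/\alpha)$. Hence
\[
\operatorname{Var}\Big(\frac1m\sum_iV_i\Big)\le\frac{V_{\max}\,EV_1}m=o(\alpha^{-2}).
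\]
By Chebyshev's inequality, conditionally on $F\ge x$,
\begin{equation}\label{eq:positive}
\frac\alpha m\sum_i\frac1{P_i}\ge\frac1{1-\varepsilon}-o_P(1).
\end{equation}
The harmonic mean test therefore rejects with conditional probability tending to one.

\medskip\noindent\emph{The Cauchy test.}
The partial fraction expansion of the cotangent gives, for $0<p<1$,
\begin{equation}\label{eq:cot}
\pi\cot(\pi p)=\sum_{k\ge0}\Big(\frac1{k+p}-\frac1{k+1-p}\Big)\ge\frac1p-\frac1{1-p}-1,
\end{equation}
because the $k$th term is at least $1/(k+1)-1/k$ for $k\ge1$.

For every $\zeta>0$, we have $\Pr(|Z_i|\le\zeta\mid F)\le\Pr(\sigma|\xi_i|\le\zeta)\le\sigma^{-1}\Pr(|\xi_i|\le\zeta)$. Thus $\Pr(1-P_i\le y\mid F)\le y/\sigma$ for $0<y<1$. With conditional probability at least $1-\alpha/\sigma$, none of the values $1/(1-P_i)$ exceeds $e^L$. In addition,
\[
E\Big[\min\Big(\frac1{1-P_i},\,e^L\Big)\,\Big|\,F\Big]\le1+\frac L\sigma=o(1/\alpha).
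\]
By Markov's inequality, $\alpha m^{-1}\sum_i(1-P_i)^{-1}=o_P(1)$ conditionally on $F\ge x$. Together with~\eqref{eq:positive} and~\eqref{eq:cot}, this shows that
\[
\frac\pi m\sum_i\cot(\pi P_i)\ge\frac1\alpha\ge\pi\cot(\pi\alpha)
\]
with conditional probability tending to one. On this event the Cauchy test rejects. Letting $\varepsilon\downarrow0$ proves (a).

\medskip\noindent\emph{Part (b).}
If $\log m=o\{\log(1/\alpha)\}$, then $\alpha L\to0$ and $L/B\to1$, so (a) gives $s(m,\alpha)\sim\alpha$.

Conversely, suppose that $s(m,\alpha)\sim\alpha$. Assume that $\alpha L$ is bounded away from zero along a subsequence. Along it, we can eventually choose $\alpha'<\alpha$ with $\alpha'\log(m/\alpha')=\sqrt\alpha$. Part (a) then gives
\[
s(m,\alpha)\ge s(m,\alpha')\sim\frac{2\sqrt\alpha}{\log(1/\alpha)},
\]
a contradiction. Hence $\alpha L\to0$, and (a) implies $L/B\to1$. For small $\alpha$ we have $B\le\log(1/\alpha)$, so $L/B\ge1+\log m/\log(1/\alpha)$. It follows that $\log m=o\{\log(1/\alpha)\}$.
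\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Betta et~al.(2002)]{Betta2002}
Betta, M.~F., Brock, F., Mercaldo, A., and Posteraro, M.~R. (2002). A comparison result related to Gauss measure. \emph{Comptes Rendus Math\'ematique}, 334:451--456.

\bibitem[Borell(1975)]{Borell1975}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae}, 30:207--216.

\bibitem[Ghosh et~al.(2026)]{GDS2026}
Ghosh, D., Dobriban, E., and Sarkar, S.~K. (2026). Global testing of Gaussian means by combining marginal and conditional evidence. arXiv:2610.40899.

\bibitem[Goeman et~al.(2019)]{Goeman2019}
Goeman, J.~J., Rosenblatt, J.~D., and Nichols, T.~E. (2019). The harmonic mean $p$-value: Strong versus weak control, and the assumption of independence. \emph{Proceedings of the National Academy of Sciences}, 116:23382--23383.

\bibitem[Gui et~al.(2025)]{Gui2025}
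Gui, L., Jiang, Y., and Wang, J. (2025). Aggregating dependent signals with heavy-tailed combination tests. \emph{Biometrika}, 112.

\bibitem[Ledoux(2001)]{Ledoux2001}
Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

\bibitem[Liu et~al.(2025)]{LMP2025}
Liu, T., Meng, X.-L., and Pillai, N.~S. (2025). A heavily right strategy for statistical inference with dependent studies in any dimension. arXiv preprint.

\bibitem[Liu et~al.(2019)]{ACAT2019}
Liu, Y., Chen, S., Li, Z., Morrison, A.~C., Boerwinkle, E., and Lin, X. (2019). ACAT: A fast and powerful $p$ value combination method for rare-variant analysis in sequencing studies. \emph{American Journal of Human Genetics}, 104:410--421.

\bibitem[Liu and Xie(2020)]{LiuXie2020}
Liu, Y. and Xie, J. (2020). Cauchy combination test: A powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{Journal of the American Statistical Association}, 115:393--402.

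\bibitem[Long et~al.(2023)]{Long2023}
Long, M., Li, Z., Zhang, W., and Li, Q. (2023). The Cauchy combination test under arbitrary dependence structures. \emph{The American Statistician}, 77:134--142.

\bibitem[Maz'ya(1969)]{Mazya1969}
Maz'ya, V.~G. (1969). On weak solutions of the Dirichlet and Neumann problems. \emph{Transactions of the Moscow Mathematical Society}, 20:135--172.

\bibitem[Ota(2026)]{Ota2026}
Ota, H. (2026). Fixed-level calibration of the Cauchy combination test. arXiv preprint.

\bibitem[Sarkar(1998)]{Sarkar1998}
Sarkar, S.~K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: A proof of the Simes conjecture. \emph{Annals of Statistics}, 26:494--504.

\bibitem[\v{S}id\'ak(1967)]{Sidak1967}
\v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{Journal of the American Statistical Association}, 62:626--633.

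\bibitem[Simes(1986)]{Simes1986}
Simes, R.~J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73:751--754.

\bibitem[Sudakov and Tsirelson(1974)]{ST1974}
Sudakov, V.~N. and Tsirelson, B.~S. (1974). Extremal properties of half-spaces for spherically invariant measures. \emph{Zapiski Nauchnykh Seminarov LOMI}, 41:14--24.

\bibitem[Sz\'ekely and Bakirov(2003)]{SB2003}
Sz\'ekely, G.~J. and Bakirov, N.~K. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probability Theory and Related Fields}, 126:184--202.

\bibitem[Talenti(1976)]{Talenti1976}
Talenti, G. (1976). Elliptic equations and rearrangements. \emph{Annali della Scuola Normale Superiore di Pisa}, 3:697--718.

\bibitem[Vovk and Wang(2020)]{VW2020}
Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika}, 107:791--808.

\bibitem[Wei(2026)]{Wei2026}
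Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

\bibitem[Wilson(2019)]{Wilson2019}
Wilson, D.~J. (2019). The harmonic mean $p$-value for combining dependent tests. \emph{Proceedings of the National Academy of Sciences}, 116:1195--1200.

\bibitem[Zhang(2026)]{Zhang2026}
Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\end{thebibliography}
\end{document}
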